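\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Martin Functions and Character Automorphic Hardy Spaces:\\
A Short Proof of the Kheifets--Yuditskii Theorem}
\author{Claude}
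\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kheifets and Yuditskii described the regular Denjoy domains for which every character of the covering group is carried by a nonzero function from the Hardy space of the upper half plane. We give a short proof of their theorem. The main estimate comes from Liouville's theorem, applied to one explicit subharmonic function in the plane. The group is not approximated, and no theory of angular derivatives is needed. The proof also shows that the two conditions on the universal cover are separately equivalent to the two conditions on the domain.
\end{abstract}

\section{Introduction}

Widom \cite{Wid} proved that all character automorphic Hardy spaces on a regular Riemann surface are nontrivial exactly when the critical values of its Green function are summable. Pommerenke \cite{Pom} took this result to the universal cover, where the condition says that the complex Green function of the group has a derivative of bounded characteristic. The norm in these theorems is attached to an interior point. The norm of the Hardy space of the half plane is attached to a boundary point, and Kheifets and Yuditskii \cite{KY} found the criterion for this case. It is expressed through the Martin function and has two parts. Our purpose is to give a short proof of it. We first recall the setting.

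Let $E\ne\bbR$ be a closed subset of $\bbR$, unbounded from above and from below. The components $(a_j,b_j)$ of $\bbR\setminus E$ are called gaps; each of them is bounded. The Denjoy domain $\Om=\bbC\setminus E$ is assumed to be \emph{regular}: its Green function $G(\la,\la_*)$ tends to zero at every boundary point, infinity included. A \emph{Martin function} is a positive harmonic function in $\Om$ that tends to zero at every point of $E$. We extend such functions by zero to $E$. The following facts are classical, see \cite{Lev} and \cite[Section 4]{EYu}. They are background in \cite{KY} as well.

\begin{proposition}\label{background}
Up to a positive factor, there is exactly one Martin function $M$ with $M(\bar\la)=M(\la)$. Its derivative $M_y$ in the vertical direction is positive in $\bbC_+$.
\end{proposition}

Thus the holomorphic function $-2\,\partial M/\partial\la=-M_x+iM_y$ maps $\bbC_+$ into itself. It is real on the gaps, so its derivative there is positive. Hence $M$ has one simple critical point $\mu_j$ in each gap, and no other critical points. We fix $\la_*\in(a_0,\mu_0)$.

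Let $\La:\bbC_+\to\Om$ be the universal covering, with group $\Ga$, normalized as in \cite{KY}. That is, $\La$ maps conformally onto $\bbC_+\subset\Om$ a domain $\cF$, obtained from $\bbC_+$ by deleting disjoint half disks with real centers, the unit half disk among them, and infinity corresponds to infinity. Let $\psi:\bbC_+\to\cF$ be the inverse map. All we use of this normalization is that
\begin{equation}\label{norm}
\La(iy)\to\infty\quad\text{and}\quad\psi(iy)\to\infty\qquad\text{as } y\to+\infty.
\end{equation}
The \emph{complex Martin function} of $\Ga$ is a holomorphic function $m$ in $\bbC_+$ with $\im m=M\circ\La$.

\begin{definition}
Let $\cH^p$ be the Hardy space of $\bbC_+$ with respect to the measure $dx$, and let $\Ga^*$ be the group of unimodular characters of $\Ga$. A function $f$ \emph{has character} $\al\in\Ga^*$ if $f\circ\g=\al(\g)f$ for all $\g\in\Ga$. The functions in $\cH^2$ that have character $\al$ form the space $\cH^2(\al)$.
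\end{definition}

\begin{theorem}[Kheifets--Yuditskii {\cite[Theorem 1.8]{KY}}]\label{main}
For a regular Denjoy domain the following are equivalent.
\begin{itemize}
\item[(i)] $\cH^2(\al)\neq\{0\}$ for every $\al\in\Ga^*$.
\item[(ii)]
\begin{itemize}
\item[$(a)$] $m'$ is of bounded characteristic in $\bbC_+$, and
\item[$(b)$] the Riesz--Herglotz measure of $m$ is pure point.
\end{itemize}
\item[(iii)]
\begin{itemize}
\item[$(A)$] $\sum_j G(\mu_j,\la_*)<\infty$, and
\item[$(B)$] $\lim_{\eta\to+\infty}M(i\eta)/\eta>0$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
The central point is the inequality
\begin{equation}\label{key}
\left|\frac{B(z)}{m'(z)}\right|\le\frac{\im z}{\im m(z)},\qquad z\in\bbC_+,
\end{equation}
where $B$ is the Blaschke product over the zeros of $m'$. It is modeled on an estimate of Pommerenke, whose proof relies on the finite connectivity of the domains $\{G>\e\}$. The domains $\{M>\e\}$ need not have this property. For this reason \cite{KY} approaches \eqref{key}, under both $(A)$ and $(B)$, through finitely generated subgroups of $\Ga$, and has to control critical points that move with the subgroup. Here the group and the critical points stay fixed. We compare the two sides of \eqref{key} as in Ahlfors' lemma \cite{Ahl}, and observe that the comparison function extends subharmonically to the \emph{whole plane}, where it grows too slowly to be nonzero. Condition $(B)$ plays no role in this. Consequently $(a)\Leftrightarrow(A)$ holds by itself.
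\end{remark}

\begin{remark}
The proof in \cite{KY}, the only proof of the full theorem known to us, also uses the theorems of Carath\'eodory, Julia and Frostman, a measurable fundamental set on $\bbR$, and both directions of the Widom--Pommerenke theorem. Of all this we need only the necessity of Widom's condition, and we include its short proof. Apart from Proposition \ref{background}, only textbook function theory is assumed.
\end{remark}

\begin{remark}
The closest later work is that of Kheifets \cite{Kh}. For general Fuchsian groups, he assumes the counterpart of (ii), derives a version of \eqref{key} from Frostman's theorem \cite[Corollary 2.6]{Kh}, and constructs bounded character automorphic functions by Poincar\'e series \cite[Section 4]{Kh}, in the manner of \cite{Pom}. Our Section \ref{s52} uses the same series. Inequalities like \eqref{key} are also known for inner functions whose derivative is of bounded characteristic (Dyakonov \cite{Dya}, Ivrii \cite{Ivr}) and for maximal Blaschke products (Kraus \cite{Kra}). Kraus observed that $|B|$ times the hyperbolic metric is admissible in Ahlfors' lemma, and this is what lies behind our computation of the Laplacian in Section \ref{s3}. These results do not apply directly, since neither property of $m$ is known in advance.

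In Lemma \ref{atom}, the passage from one atom to a pure point measure follows Volberg and Yuditskii \cite[Lemma 1]{VY}, and the last step comes from \cite[Section 4.2]{KY}. Lemma \ref{AL} condenses the Julia type argument of that section.
\end{remark}

Section \ref{s2} collects standard formulas. Inequality \eqref{key} is proved in Section \ref{s3}, and the equivalence of $(b)$ and $(B)$ in Section \ref{s4}. In Section \ref{s5} we deduce Theorem \ref{main}. The Appendix contains proofs of two classical facts used for the implication (i)$\Rightarrow$(iii).

\section{Preliminaries}\label{s2}

The letters $c$ and $C$ denote positive constants. Let $h$ be a positive harmonic function in $\bbC_+$. We use Harnack's inequality in the form
\begin{equation}\label{harnack}
h(w)\le\frac{|z-\bar w|^2}{\im z\,\im w}\,h(z),\qquad z,w\in\bbC_+.
\end{equation}
(The factor equals $e^d+2+e^{-d}$, where $d$ is the hyperbolic distance from $z$ to $w$.)

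We regard the Riesz--Herglotz measure of $h$ as a measure on $\bbR\cup\{\infty\}$, so that an atom at $\infty$ means $h(z)\ge c\im z$. If $s$ is a conformal or anticonformal automorphism of $\bbC_+$, then the measure of $\im s(z)$ is a single atom at $s^{-1}(\infty)$. Inequalities between positive harmonic functions are equivalent to inequalities between their measures. The measure of $\im m$ is denoted by $\sigma$.

The Green function lifts to the cover as
\begin{equation}\label{green}
G(\La(z),\La(w))=\sum_{\g\in\Ga}\log\left|\frac{z-\overline{\g(w)}}{z-\g(w)}\right|.
\end{equation}
Hence, for a set $S$ that is discrete in $\Om$ and omits $\la_*$, the set $\La^{-1}(S)$ satisfies the Blaschke condition if and only if $\sum_{\mu\in S}G(\mu,\la_*)<\infty$. The corresponding Blaschke product has modulus $\exp\big(-\sum_{\mu\in S}G(\La(z),\mu)\big)$, and therefore has a character. Since
\begin{equation}\label{mprime}
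|m'(z)|=|\nabla M(\La(z))|\,|\La'(z)|,\qquad \La'(z)\ne0,
\end{equation}
the zeros of $m'$ are the preimages of the points $\mu_j$, and they are simple. Thus \emph{$(A)$ is the Blaschke condition for the zeros of $m'$.}

When $(A)$ holds, we let $B$ be the Blaschke product with these zeros and put
$$
W=B/m'.
$$
This function is holomorphic and has no zeros. For $\g\in\Ga$ we have $|B\circ\g|=|B|$ and $(m'\circ\g)\,\g'=m'$. So $|W|$ transforms in the same way as $\im z$:
\begin{equation}\label{transf}
|W(\g(z))|=|\g'(z)|\,|W(z)|,\qquad \im\g(z)=|\g'(z)|\im z.
\end{equation}

\section{A Pommerenke type inequality}\label{s3}

\begin{theorem}\label{ineq}
If $(A)$ holds, then $|W(z)|\im m(z)\le\im z$ for all $z\in\bbC_+$.
\end{theorem}

\begin{proof}
Fix $\e>0$. By \eqref{transf}, the formula
$$
v(\La(z))=\frac{|W(z)|\,(\im m(z)-\e)}{\im z}
$$
defines a smooth real function $v$ in $\Om$. It suffices to prove that $v\le1$ and then let $\e\to0$. Put
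$$
u=\log\max(v,1)\ \text{ in }\Om,\qquad u=0\ \text{ on }E.
$$

\emph{The function $u$ is subharmonic in $\bbC$.} It vanishes on the open neighborhood $\{M<\e\}$ of $E$, so it is continuous in $\bbC$. At the points where $u=0$ the sub-mean value inequality is clear, since $u\ge0$. On the open set where $u>0$ we have $v>1$. As $\log|W|$ is harmonic and $|B|\le1$, we get there
$$
\Delta(u\circ\La)=\frac1{(\im z)^2}-\frac{|m'|^2}{(\im m-\e)^2}
=\frac1{(\im z)^2}\left(1-\frac{|B|^2}{(v\circ\La)^2}\right)>0.
$$

\emph{The function $u$ grows slowly.} The Schwarz--Pick lemma, applied to the branches of $\La^{-1}$ in the upper and lower half planes, gives $|\La'(z)|\im z\ge|\im\La(z)|$. Together with \eqref{mprime} and $|B|\le1$, this yields
$$
v(\la)\le\frac{M(\la)}{|\im\la|\,|M_y(\la)|},\qquad\la\notin\bbR.
$$
The right hand side is symmetric, and both $M$ and $M_y$ are positive harmonic functions in $\bbC_+$. Applying \eqref{harnack} to each of them, we find
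$$
v(Re^{i\varphi})\le\frac{16}{|\sin\varphi|^3}\cdot\frac{M(iR)}{R\,M_y(iR)}.
$$
By \eqref{harnack} again, $tM_y(it)\le4RM_y(iR)$ for $1\le t\le R$. Therefore
$$
M(iR)=M(i)+\int_1^RM_y(it)\,dt\le4RM_y(iR)\left(\frac{M(i)}{M_y(i)}+\log R\right).
$$
Since $\log|\sin\varphi|$ is integrable, it follows that
$$
\frac1{2\pi}\int_0^{2\pi}u(Re^{i\varphi})\,d\varphi=O(\log\log R),\qquad R\to\infty.
$$

By Jensen's formula, a subharmonic function in $\bbC$ whose circular means are $o(\log R)$ has zero Riesz measure. So $u$ is harmonic in $\bbC$. It is nonnegative and vanishes on $E$, hence $u\equiv0$.
\end{proof}

\begin{corollary}\label{aA}
Conditions $(a)$ and $(A)$ are equivalent.
\end{corollary}

\begin{proof}
The zeros of a function of bounded characteristic satisfy the Blaschke condition, so $(a)$ implies $(A)$. Conversely, Theorem \ref{ineq} and \eqref{harnack} with $w=i$ give $|W(z)|\le|z+i|^2/\im m(i)$. Thus $m'$ is the ratio of the bounded functions $B/(z+i)^2$ and $W/(z+i)^2$.
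\end{proof}

\section{Conditions $(b)$ and $(B)$}\label{s4}

\subsection{Measures with an atom}

\begin{lemma}\label{atom}
If $\sigma$ has an atom, then $(b)$ and $(B)$ hold. If it has an atom at $\infty$, then moreover
\begin{equation}\label{sum}
\sum_{\g\in\Ga}\im\g(z)\le C\im m(z),\qquad z\in\bbC_+.
\end{equation}
\end{lemma}

\begin{proof}
This proof does not use \eqref{norm}, and composing $\La$ with an automorphism of $\bbC_+$ affects neither $(b)$ nor $(B)$. So we may assume that the atom is at $\infty$, that is, $\im m(z)\ge c\im z$.

Lift complex conjugation to an anticonformal automorphism $\tau$ of $\bbC_+$, so that $\La\circ\tau=\overline\La$. The function $\im m$ is invariant under the group $\widetilde\Ga=\Ga\cup\Ga\tau$. Hence
\begin{equation}\label{each}
c\im s(z)\le\im m(z)\qquad\text{for every } s\in\widetilde\Ga.
\end{equation}

We claim that only the identity of $\widetilde\Ga$ fixes $\infty$. Let $s$ be another such element. Then $s(z)=kz+t$ or $s(z)=-k\bar z+t$, with $k>0$ and $t\in\bbR$. Applying \eqref{each} to $s^n$, $n\in\bbZ$, we see that $k=1$. Note also that $M(\La(z))\to\infty$, and hence $\La(z)\to\infty$, as $\im z\to\infty$.
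\begin{itemize}
\item If $s(z)=z+t$, then $\La$ is a function of $e^{2\pi iz/|t|}$ with a pole at the origin. It then takes all large values, although it omits the unbounded set $E$.
\item If $s(z)=-\bar z+t$, then $\La$ is real on the vertical ray fixed by $s$. It then maps this ray into a single gap, which is bounded.
\end{itemize}
Both cases are impossible, and the claim follows.

The functions $\im s$, $s\in\widetilde\Ga$, thus have their atoms at distinct points, so \eqref{each} improves to
$$
c\sum_{s\in\widetilde\Ga}\im s(z)\le\im m(z).
$$
In particular \eqref{sum} holds. The $\Ga$-invariant function $\sum_{\g\in\Ga}\im\g$ equals $N\circ\La$, where $N$ is harmonic and $0<N\le M/c$. So $N$ is a Martin function. The Martin function $N^*(\la)=N(\bar\la)$ lifts to $\sum_{\g\in\Ga}\im(\g\circ\tau)$. By Proposition \ref{background}, $M$ is a multiple of $N+N^*$, and this proves $(b)$.

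Finally, $N\not\equiv N^*$, because the measures of their lifts are carried by disjoint sets. These two functions are positive and harmonic in $\bbC_+\subset\Om$, continuous up to $\bbR$, and equal on $\bbR$. Their Riesz--Herglotz representations there can therefore differ only in the coefficient of $\im\la$. One of the two coefficients must be positive, and $(B)$ follows.
\end{proof}

\subsection{The Akhiezer--Levin condition}

\begin{lemma}\label{AL}
If $(B)$ holds, then $\sigma$ has an atom at $\infty$.
\end{lemma}

\begin{proof}
The function $h=\im(-1/\psi)$ is positive and harmonic in $\bbC_+$, so $h(i\eta)\ge h(i)/(4\eta)$ for $\eta\ge1$ by \eqref{harnack}. Put $w=\psi(i\eta)$. Then $\im m(w)=M(i\eta)$ and $\im w=|w|^2h(i\eta)$. Applying \eqref{harnack} to $\im m$, we get
$$
\frac{\im m(z)}{\im z}\ge\frac{\im w\,\im m(w)}{|z-\bar w|^2}
\ge\frac{|w|^2}{|z-\bar w|^2}\cdot\frac{h(i)}4\cdot\frac{M(i\eta)}\eta.
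$$
Let $\eta\to\infty$. Then $w\to\infty$ by \eqref{norm}, and the right hand side tends to a positive number that does not depend on $z$.
\end{proof}

\begin{corollary}\label{bB}
Conditions $(b)$ and $(B)$ are equivalent, and they imply \eqref{sum}.
\end{corollary}

\begin{proof}
Since $\sigma\ne0$, condition $(b)$ provides an atom. Now combine Lemmas \ref{atom} and \ref{AL}.
\end{proof}

\section{Proof of the main theorem}\label{s5}

\subsection{Proof of the equivalence (ii)$\Leftrightarrow$(iii)}

This is the content of Corollaries \ref{aA} and \ref{bB}.

\subsection{Proof of the implication (iii)$\Rightarrow$(i)}\label{s52}

By \eqref{transf}, \eqref{sum} and Theorem \ref{ineq},
\begin{equation}\label{part}
\sum_{\g\in\Ga}|W(\g(z))|=|W(z)|\sum_{\g\in\Ga}|\g'(z)|\le C\,|W(z)|\frac{\im m(z)}{\im z}\le C.
\end{equation}
In particular $W$ is bounded. Passing to the boundary in finite subsums, we get $|W(x)|\sum_\g\g'(x)\le C$ for almost every $x\in\bbR$.

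Let $\phi$ be the product of $(z+i)^{-2}$ and the Blaschke product with zeros $\g(i)$, $\g\ne\mathrm{id}$. The latter exists by \eqref{green}. Given $\al\in\Ga^*$, put
$$
f=\sum_{\g\in\Ga}\overline{\al(\g)}\,(W\phi)\circ\g.
$$
By \eqref{part}, the series converges absolutely and $|f|\le C$. A change of variable in each term gives
$$
\sum_{\g\in\Ga}\int_\bbR|(W\phi)(\g(x))|\,dx
=\int_\bbR|\phi(t)|\,|W(t)|\sum_{\g\in\Ga}(\g^{-1})'(t)\,dt\le C\pi.
$$
So the terms, being bounded and holomorphic with integrable boundary values, belong to $\cH^1$, and the series converges in $\cH^1$. A bounded function in $\cH^1$ belongs to $\cH^2$. Reindexing the series shows that $f$ has character $\al$. Finally, $f(i)=W(i)\phi(i)\ne0$.\qed

\subsection{Proof of the implication (i)$\Rightarrow$(iii)}

Let $0\ne f\in\cH^2(\al)$. The Poisson integral of $|f(x)|^2$ is $\Ga$-invariant, so it equals $H\circ\La$ for a positive harmonic function $H$ in $\Om$. We have
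\begin{equation}\label{maj}
|f(z)|^2\le H(\La(z))\le\frac{\|f\|^2}{\pi\im z}.
\end{equation}
Such an $f$ exists for every $\al$, so the first inequality allows us to apply Theorem \ref{widom} of the Appendix. Since $G(\mu_j,\la_*)$ is at most the maximum of $G(\cdot,\la_*)$ over the $j$-th gap, we obtain $(A)$.

For $(B)$ one function $f$ is enough. By the maximum principle, $G(\cdot,\la_*)\le CH$ outside a small disk centered at $\la_*$. Put
$$
u_n=n\,G(\cdot,\La(in)).
$$
The poles $\La(in)$ tend to $\infty$ by \eqref{norm}. By the symmetry of $G$ in its two arguments and the second inequality in \eqref{maj}, the numbers $u_n(\la_*)$ stay bounded as $n\to\infty$. So a subsequence of $u_n$ converges locally uniformly in $\Om$ to a harmonic function $N$. Keeping one term in \eqref{green}, we get
$$
N(\La(z))\ge\lim_{n\to\infty}n\log\left|\frac{z+in}{z-in}\right|=2\im z.
$$
By Lemma \ref{limit} of the Appendix, $N$ is a Martin function. Hence $N(\la)+N(\bar\la)$ is a multiple of $M$, and $\im m(z)\ge c\im z$. Now $(B)$ follows from Lemma \ref{atom}.\qed

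\section{Appendix: limits of Green functions and Widom's condition}

Both statements below are known. The first is a standard step in the construction of Martin functions. The second is the necessity part of Widom's theorem \cite{Wid}, see also \cite{Has}. We prove it by the classical residue argument, made uniform in the character by Baire's theorem.

\begin{lemma}\label{limit}
Let $\la_n\to\infty$ and $t_n>0$, and let $u_n=t_nG(\cdot,\la_n)$ converge to $N$ locally uniformly in $\Om$. Then $N$ tends to zero at every point $x_0\in E$.
\end{lemma}

\begin{proof}
The function $u_n$ is positive and superharmonic in both half planes. Hence, for $0<y<1$ and large $n$,
$$
\frac1\pi\int_\bbR\frac{u_n(x\pm iy)}{1+(x-x_0)^2}\,dx\le u_n\big(x_0\pm i(y+1)\big)\le C.
$$
So the area integrals of $u_n$ over the disk $|\la-x_0|<1$ are bounded. For large $n$ the function $u_n$, extended by zero to $E$, is subharmonic in this disk. Therefore these functions are uniformly bounded in $D=\{|\la-x_0|<1/2\}$. It follows that $u_n\le C\omega$ in $D\setminus E$, where $\omega$ is the harmonic measure of $\partial D$ in $D\setminus E$, and so $N\le C\omega$. As regularity is a local property, $\omega$ tends to zero at $x_0$.
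\end{proof}

\begin{theorem}[Widom]\label{widom}
Suppose that for every $\al\in\Ga^*$ there are a holomorphic function $f\not\equiv0$ with character $\al$ and a harmonic function $H$ in $\Om$ such that $|f|^2\le H\circ\La$. Then
$$
\sum_{j\ne0}\ \max_{(a_j,b_j)}G(\cdot,\la_*)<\infty.
$$
\end{theorem}

\begin{proof}
Fix $z_*$ with $\La(z_*)=\la_*$. Dividing $f$ by a constant and by a power of $\La-\la_*$, and multiplying $H$ by a constant, we can arrange that $f(z_*)=1$. Let $K_n$ be the set of characters that admit such a pair with $H(\la_*)\le n$. The sets $K_n$ increase and cover the compact metrizable group $\Ga^*$. They are closed, by the theorems of Harnack and Montel.

By Baire's theorem some $K_n$ has an interior point, so finitely many translates $\delta_lK_n$ cover $\Ga^*$. Increasing $n$, we may assume that all $\delta_l$ lie in $K_n$. Then $\Ga^*=K_nK_n$. Multiplying two functions and averaging their majorants, we obtain for \emph{every} character a function $f$ with that character and a harmonic function $H$ such that
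\begin{equation}\label{unif}
f(z_*)=1,\qquad|f|\le H\circ\La,\qquad H(\la_*)\le n.
\end{equation}

Write $G_*=G(\cdot,\la_*)$. For $j\ne0$ let $\nu_j$ be a point where $G_*$ attains its maximum over $(a_j,b_j)$. Since $G_*(\bar\la)=G_*(\la)$, it is a zero of $\partial G_*/\partial\la$. For a finite set $J$ of nonzero indices put $U=\sum_{j\in J}G(\cdot,\nu_j)$, and let $B_J$ be the Blaschke product with $|B_J|=e^{-U\circ\La}$. Take $f$ as in \eqref{unif} with the character of $B_J$. Then $f/B_J=F\circ\La$, where $F$ is meromorphic in $\Om$ with at most simple poles at the points $\nu_j$. Thus $F\,\partial G_*/\partial\la$ has no poles except $\la_*$.

For a small noncritical value $\e>0$, the domain $\{G_*>\e\}$ is smoothly bounded and relatively compact in $\Om$. Its harmonic measure at $\la_*$ is $d\omega_\e=\frac i\pi\frac{\partial G_*}{\partial\la}\,d\la$. By the residue theorem and \eqref{unif},
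$$
e^{U(\la_*)}=|F(\la_*)|=\left|\int F\,d\omega_\e\right|
\le\max_{\{G_*=\e\}}e^{U}\int H\,d\omega_\e\le n\max_{\{G_*=\e\}}e^{U}.
$$
By regularity, the last maximum tends to $1$ as $\e\to0$. Hence $\sum_{j\in J}G(\nu_j,\la_*)\le\log n$ for every $J$.
\end{proof}

\end{document}
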